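\documentclass[preprint,secnumarabic,amsfonts,amsmath,amssymb]{revtex4}

\begin{document}

\title{Acceleration and phantom crossing as an attractor for a free test 3-brane in an empty 5D bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which flat FRW histories a test 3-brane can follow when it moves freely in a 5D vacuum. In an isotropic bulk it never accelerates. In a homogeneous bulk a smooth history occurs if and only if $a^8R$ is bounded above, where $a$ is the scale factor and $R$ the scalar curvature. With one inhomogeneous direction every analytic history occurs, for all time. For a class that includes $\Lambda$CDM and histories with infinitely many phantom crossings, the bulk has thickness at least of order $H^{-1}$ and curvature at most of order $H^2$, and the history is a nonlinear attractor of the brane motion.
\end{abstract}

\maketitle

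\section{Introduction}

The expansion of the universe is accelerating \cite{sn}, and recent distance measurements favor a dark energy whose equation of state (EoS) parameter passes through $-1$ \cite{desi}. A single canonical scalar field cannot make this crossing \cite{cai}. Brane models can, usually by combining induced gravity with matter or fields on the brane \cite{brane}.

Farajollahi and Ravanpak \cite{FR} proposed that the geometry of an empty bulk could do this alone. They treated the universe as a test 3-brane at a fixed value of the fifth coordinate and found acceleration and crossing numerically. Their bulk equations have an exact solution with two free functions of time \cite{LW}, and these functions can be fitted to a prescribed EoS, crossing included \cite{rec}. However, the brane in these works obeys no equation of motion, so its history reflects the choice of a slice. Probe branes that do obey such an equation have been studied in bulks with fluxes \cite{mirage}, or with matter and curvature terms in the brane action \cite{geo}.

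For a brane with nothing but a small tension, the equation of motion says that its worldvolume is a minimal hypersurface. The closest earlier result known to us is that of Chervon, Dahia and Romero \cite{CDR}: near a point, every analytic spacetime is a minimal hypersurface in some 5D vacuum. This refines the Campbell--Magaard theorem \cite{DR}. It gives no control of the duration of the history, the size of the bulk or stability. Global forms of the Campbell--Magaard theorem have been put forward \cite{Katz}, but they impose no equation of motion. Anderson \cite{And} has stressed the limits of local analytic theorems of this kind.

In this work we obtain, for a freely moving brane,
1) a necessary and sufficient condition on a smooth history in a homogeneous bulk (Theorem 1);
2) a proof that lasting acceleration, in any vacuum bulk, needs structure at or below the Hubble length (Theorem 2);
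3) bulks that realize every analytic history for all time, with bounds that match Theorem 2 for regular histories (Theorem 3); and
4) nonlinear asymptotic stability of accelerating histories against all small displacements of the brane (Theorem 4).

\section{The model}

The action, with the usual boundary terms understood, is
\begin{equation}
S=\frac{1}{2\kappa_5}\int d^5x\sqrt{-g}\;{}^{(5)}\!R-\sigma\int d^4x\sqrt{-h}.
\end{equation}
We assume 1) no matter or cosmological constant in the bulk, 2) no matter on the brane and 3) no mirror symmetry across it. The brane is at $y=0$, with unit normal $\partial_y$ and metric
\begin{equation}
h=-dt^2+a(t)^2d\vec x^{\,2}=a^2(-d\eta^2+d\vec x^{\,2}),
\end{equation}
where $t$ ranges over an open interval $I$ and $a>0$. We call $a(t)$ the history. With $H=\dot a/a$, the scalar curvature and the effective EoS parameter of \cite{FR} are
\begin{equation}
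R=6(\dot H+2H^2)=3(1-3w)H^2,\qquad w=-1-\frac{2\dot H}{3H^2}.
\end{equation}
Acceleration means $R>6H^2$, and the phantom regime is $R>12H^2$.

By the junction condition, the extrinsic curvatures of the two sides are $K^\pm_{ab}=K_{ab}\mp\mu h_{ab}$, where $\mu=\kappa_5\sigma/6$. In vacuum each side satisfies the Gauss and Codazzi equations
\begin{equation}\label{GC}
R=({\rm tr}K^\pm)^2-K^\pm_{ab}K^{\pm ab},\qquad
\nabla^a(K^\pm_{ab}-h_{ab}\,{\rm tr}K^\pm)=0.
\end{equation}
The difference of the two Gauss equations gives $\mu\,{\rm tr}K=0$, as is well known \cite{BC}. For any $\mu\neq0$, therefore,
\begin{equation}\label{con}
{\rm tr}K=0,\qquad \nabla^aK_{ab}=0,\qquad K_{ab}K^{ab}=12\mu^2-R.
\end{equation}
The test limit is $\mu\to0$. The jump then disappears, but the Nambu--Goto equation ${\rm tr}K=0$ remains. A \emph{free test brane} is a timelike hypersurface with ${\rm tr}K=0$ in a smooth Ricci-flat bulk. It satisfies (\ref{con}) with $\mu=0$.

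In the coordinates $(\eta,\vec x)$ put $K_{ab}=a^{-2}T_{ab}$, so that the orthonormal components of $K$ are $a^{-4}T_{ab}$. The divergence of a traceless symmetric tensor is conformally covariant. Hence, for $\mu=0$, equations (\ref{con}) become
\begin{equation}\label{flat}
T^a{}_a=0,\qquad \partial^aT_{ab}=0,\qquad T_{ab}T^{ab}=-a^8R,
\end{equation}
with indices raised by the Minkowski metric. We write $p_i=T_{0i}$. These are the only components that contribute negatively to $T_{ab}T^{ab}$, so acceleration is impossible without them. They were also used to solve the Gauss equation locally in \cite{CDR}.

We call the bulk \emph{homogeneous} if the translations of $\vec x$ extend to isometries of it that preserve the normal. We call it \emph{isotropic} if the rotations extend as well.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $a(t)$ be smooth.}

\emph{1) A free test brane in an isotropic bulk has $a^8R$ constant and non-positive. It never accelerates, and $w\ge1/3$ wherever $H\neq0$.}

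\emph{2) The history is that of a free test brane in a smooth homogeneous bulk if and only if}
\begin{equation}\label{crit}
\sup_I\,a^8R<\infty .
\end{equation}

\noindent\emph{Proof.} In a homogeneous bulk $T_{ab}$ depends only on $\eta$. The divergence equation says that $T_{00}$ and $p_i$ are constant. The trace equation gives $T_{ij}=\frac13T_{00}\delta_{ij}+\Sigma_{ij}(\eta)$ with $\Sigma$ traceless. The last equation in (\ref{flat}) is then
\begin{equation}\label{hom}
a^8R=2|p|^2-\tfrac43T_{00}^2-\Sigma_{ij}\Sigma_{ij}.
\end{equation}
This proves that (\ref{crit}) is necessary. Isotropy forces $p=0$ and $\Sigma=0$, which proves 1).

Conversely, choose a constant vector $p$ with $2|p|^2>\sup a^8R$, and take
\[
T_{00}=0,\qquad \Sigma={\rm diag}(0,\chi,-\chi),\qquad \chi=\big(|p|^2-\tfrac12a^8R\big)^{1/2}.
\]
This is a smooth solution of (\ref{flat}). We construct the bulk by the harmonic gauge argument of \cite{FB}, applied to metrics $g_{AB}(t,y)$.

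Let $\Gamma_A=g^{CD}(\partial_Cg_{DA}-\frac12\partial_Ag_{CD})$. The reduced equations ${}^{(5)}\!R_{AB}=\nabla_{(A}\Gamma_{B)}$ have the form
\begin{equation}\label{red}
\big(g^{yy}\partial_y^2+2g^{ty}\partial_t\partial_y+g^{tt}\partial_t^2\big)g_{AB}=F_{AB}(g,\partial g).
\end{equation}
At $y=0$ prescribe $g_{ab}=h_{ab}$, $g_{ay}=0$, $g_{yy}=1$ and $\partial_yg_{ab}=2K_{ab}$. There
\[
\Gamma_y=\tfrac12\partial_yg_{yy}-{\rm tr}K,\qquad \Gamma_a=\partial_yg_{ya}+\Gamma_a[h],
\]
and we fix the remaining derivatives by requiring $\Gamma_A=0$.

The principal operator at $y=0$ is $\partial_y^2-\partial_t^2$. With only two independent variables, (\ref{red}) is a quasilinear wave system in which $y$ can serve as time. It has a unique smooth local solution that depends continuously on the data \cite{Kato}. By uniqueness, the local solutions join on a neighborhood of $I\times\{0\}$.

At $y=0$ the reduced equations give $G_{yA}=\frac12\partial_y\Gamma_A$, and $G_{yA}=0$ there by (\ref{GC}). The Bianchi identity gives $\Box\Gamma_A+{}^{(5)}\!R_A{}^B\Gamma_B=0$. This is a linear wave system in $(t,y)$ with zero data. Thus $\Gamma_A=0$ and the bulk is Ricci-flat. $\square$

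\medskip
These branes are limits of exact self-gravitating ones. To see this, replace $R$ by $R-12\mu^2$ in $\chi$, and solve (\ref{red}) with data $K^+$ for $y\ge0$ and $K^-$ for $y\le0$. The result satisfies the junction condition and has exactly the same $a(t)$. As $\mu\to0$ it converges to the test solution near every compact time interval.

The metric of \cite{FR} is isotropic, so by 1) its accelerating slices are not in free motion. The missing ingredient is the off-diagonal component $p_i$. It is conserved in a homogeneous bulk, and by (\ref{hom}) it can then support acceleration for only a finite amount of expansion.

To see what lasting acceleration requires, drop all symmetry of the bulk. Define the physical wavenumber of the extrinsic curvature by
\[
k=\frac{|\nabla T|}{a|T|},\qquad |T|^2=\sum_{a,b}T_{ab}^2,\qquad |\nabla T|^2=\sum_{j,a,b}(\partial_jT_{ab})^2 ,
\]
where $j$ runs over the spatial directions.

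\medskip
\noindent\textbf{Theorem 2.} \emph{Suppose a free test brane in any vacuum bulk has $\dot a>0$ and $\ddot a>0$ for $t\ge t_0$. Along each comoving worldline there is a constant $C$ such that}
\begin{equation}\label{nec}
\int_{t_0}^tk\,dt'\ \ge\ \frac{\sqrt3}{2}\int_{t_0}^tH\,dt'-C .
\end{equation}

\noindent\emph{Proof.} The last equation in (\ref{flat}) reads $4|p|^2=|T|^2+a^8R$. Since $R>6H^2$ and $|T|^2\ge2|p|^2$, we get
\[
|T|\le2|p|,\qquad 2|p|^2\ge a^8R>6a^6\dot a(t_0)^2 .
\]
The divergence equation $\partial_\eta p_i=\partial_jT_{ji}$ gives $|\partial_\eta p|\le\sqrt3\,|\nabla T|$, and so $d\ln|p|/dt\le2\sqrt3\,k$. Integrate this and use $\ln|p|\ge3\ln a+{\rm const}$. $\square$

\section{Analytical calculation and discussion}

Theorem 2 tells us to look for a bulk whose waves keep a wavelength comparable to the Hubble length. Put $N=\ln a$ and let $r=1/(aH)$ be the comoving Hubble radius. We call a history \emph{regular} if $H>0$ and $w(N)$ extends to a bounded holomorphic function on a complex neighborhood, of fixed width, of the range of $N$.

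\medskip
\noindent\textbf{Theorem 3.} \emph{Let $a(t)$ be real analytic. There is an analytic Ricci-flat bulk, invariant under translations of $x^2$ and $x^3$, that contains the whole of $(I\times\mathbb R^3,h)$ as a free test brane.}

\emph{If the history is regular, the bulk contains a slab $|y|<c/H$ in Gaussian normal coordinates, with $c>0$ independent of time. In the slab the comoving orthonormal components of the curvature are bounded by $CH^2$. On the brane $k\le CH$.}

\medskip
The construction rests on a family of plane curves that bend on every scale. The idea of gaining length through rapid bending is due to Nash and Kuiper \cite{NK}. Lacunary series were used for a similar lower bound in \cite{RU}.

\medskip
\noindent\textbf{Lemma.} \emph{There is a complex function $\Phi(x,s)$ on the half plane $s>0$ such that}

\emph{1) $|s\,\partial_x\Phi|\ge\frac12$ everywhere, and}

\emph{2) ${\rm Re}\,\Phi$ and ${\rm Im}\,\Phi$ extend holomorphically to each polydisc $|x-x_0|<s_0/8$, $|s-s_0|<s_0/8$, with a bound independent of the real point $(x_0,s_0)$.}

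\emph{In particular, $|\Phi|+|s\,\partial_s\Phi|\le C_0$ for some constant $C_0$.}

\noindent\emph{Proof.} Let
\[
f(x,s)=\sum_{j\in\mathbb Z}2^js\,e^{-2^js}\sin(2^jx).
\]
On the polydisc of radius $s_0/4$ about $(x_0,s_0)$, the $j$th term is at most $\frac54\,2^js_0\exp(-2^js_0/2)$ in modulus. The sum of these bounds is continuous in $s_0$ and unchanged by $s_0\to2s_0$. Hence $f$ is holomorphic and uniformly bounded on these polydiscs.

After a shift of $j$, each function $\tau\mapsto f(x-s\tau,s)$ belongs to the family
\[
g(\tau)=\sum_{j\in\mathbb Z}2^j\kappa\,e^{-2^j\kappa}\sin(\theta_j-2^j\kappa\tau),\qquad \kappa\in[1,2],\quad\theta_j\in S^1 .
\]
This family is compact in $C^2[0,1]$, being a continuous image of $[1,2]\times(S^1)^{\mathbb Z}$. Each member is analytic on $\mathbb R$. None is constant, because the mean of $g\,e^{i\kappa\tau}$ over $\mathbb R$ has modulus $\kappa e^{-\kappa}/2$.

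Fix a member $g_0$. Its derivative has finitely many zeros in $[0,1]$. Remove open intervals around them, of total length at most $1/4$. On the rest of $[0,1]$, $|g'|$ is bounded away from zero for all $g$ in a $C^2$ neighborhood of $g_0$. Integration by parts gives
\[
\Big|\int_0^1e^{iMg}d\tau\Big|\le\tfrac14+O(1/M)
\]
uniformly in that neighborhood. Finitely many such neighborhoods cover the family, so one value of $M$ makes the integral at most $1/2$ for every $g$.

With this $M$, set
\[
\Phi(x,s)=\int_0^1(1-\tau)\,e^{iMf(x-s\tau,s)}\,d\tau .
\]
Integration by parts gives
\[
s\,\partial_x\Phi=e^{iMf(x,s)}-\int_0^1e^{iMf(x-s\tau,s)}d\tau ,
\]
which proves 1). On the polydisc in 2), the argument $x-s\tau$ lies within $s_0/4$ of $x_0-s_0\tau$. So 2) follows from the bound on $f$. The last claim follows from Cauchy's estimate. $\square$

\medskip
\noindent\emph{Proof of Theorem 3.} We first choose a positive analytic function $\ell(t)$ and a constant $B>0$ with
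\begin{equation}\label{ell}
|\dot\ell|\le B,\qquad \ell|H|\le B,\qquad \ell^2|R|\le B .
\end{equation}
For a regular history take $\ell=1/H$, which works because $w$ is bounded. In general, multiply the members of a smooth partition of unity on $I$ by sufficiently small positive constants and add them. This gives a smooth $\ell_0>0$ with $|\dot\ell_0|\le\frac12$ and $\ell_0(|H|+|R|^{1/2})\le\frac12$. Whitney's approximation theorem \cite{Wh} gives an analytic $\ell$ with $|\ell-\ell_0|<\ell_0/2$ and $|\dot\ell-\dot\ell_0|<\frac12$. It satisfies (\ref{ell}) with $B=1$.

Write $x=x^1$. For real functions $\psi_2,\psi_3,\chi$ of $(\eta,x)$, take
\begin{equation}\label{ans}
T_{0m}=\partial_x\psi_m,\qquad T_{1m}=\partial_\eta\psi_m\quad(m=2,3),\qquad T_{22}=-T_{33}=\chi ,
\end{equation}
with all other independent components zero. The first two equations in (\ref{flat}) hold identically. With $\psi=\psi_2+i\psi_3$, the third becomes
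\begin{equation}\label{chi}
\chi^2=|\partial_x\psi|^2-|\partial_\eta\psi|^2-\tfrac12a^8R .
\end{equation}
Now choose
\[
\psi=Ab\,a^3\,\Phi(x,s),\qquad s=\frac{b\,\ell}{a},\qquad A=\sqrt{8B},\qquad b=\frac1{12BC_0}.
\]
Then
\[
\partial_x\psi=\frac{Aa^4}{\ell}\,s\,\partial_x\Phi,\qquad
\partial_\eta\psi=\frac{Aa^4}{\ell}\,b\big[3\ell H\,\Phi+(\dot\ell-\ell H)\,s\,\partial_s\Phi\big].
\]
By the Lemma and (\ref{ell}), $|\partial_x\psi|\ge Aa^4/(2\ell)$ and $|\partial_\eta\psi|\le Aa^4/(4\ell)$. The right side of (\ref{chi}) is therefore at least
\begin{equation}\label{low}
\Big(\frac{3A^2}{16}-\frac B2\Big)\frac{a^8}{\ell^2}=\frac{Ba^8}{\ell^2}>0 .
\end{equation}
Its positive square root is analytic, so we have an analytic solution of (\ref{flat}) on all of $I\times\mathbb R^3$.

For a metric $dy^2+g_{ab}dx^adx^b$, the tangential vacuum equations are
\begin{equation}\label{ck}
\partial_yg_{ab}=2K_{ab},\qquad
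\partial_yK_{ab}=R_{ab}[g]-({\rm tr}K)K_{ab}+2K_{ac}K^c{}_b .
\end{equation}
This is a second-order Cauchy--Kovalevskaya system for $g_{ab}$. Analytic data that satisfy (\ref{GC}) have a unique analytic solution near each point, and the resulting 5D metric is Ricci-flat \cite{DR,CDR}. By uniqueness the local solutions agree along each normal line and inherit the two translations. This proves the first claim.

Now let the history be regular, so that $\ell=1/H$ and $s=br$. Around a point $(N_*,\vec x_*)$ of the brane, multiply the bulk metric by $H_*^2$ and use the coordinates
\begin{equation}\label{chart}
\tilde N=N-N_*,\qquad \tilde x^i=(x^i-x^i_*)/r_*,\qquad \tilde y=H_*y .
\end{equation}
The rescaled brane metric is $-(H_*/H)^2d\tilde N^2+e^{2\tilde N}d\tilde x^2$. The rescaled extrinsic curvature has orthonormal components $T_{ab}/(a^4H_*)$.

Since $d\ln H/dN=-\frac32(1+w)$, the ratios $H/H_*$ and $s/s_*$ are holomorphic and close to $1$ on a disc of fixed size. By the Lemma, the functions $\partial_x\psi_m/(a_*^4H_*)$ and $\partial_\eta\psi_m/(a_*^4H_*)$ are holomorphic and bounded on a polydisc of fixed size. The same holds for $\chi^2/(a_*^4H_*)^2$, which is at least $B$ at the center by (\ref{low}). Its square root is then holomorphic and bounded on a smaller polydisc of fixed size.

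All these sizes and bounds are independent of the base point. Equations (\ref{ck}) are scale invariant. In the Cauchy--Kovalevskaya theorem, the domain of the solution and its bound depend only on the domain and bounds of the data. Hence the rescaled metric and its inverse are bounded, with all their derivatives, on a fixed neighborhood of the origin of every chart (\ref{chart}). Scaling back gives the slab and the curvature bound. Finally $|\nabla T|\le Ca^4H/r$ and $|T|\ge|\partial_x\psi|\ge Aa^4H/2$, so $k\le CH$. $\square$

\medskip
We turn to stability, with the bulk held fixed as befits a test brane. A displaced brane is a graph $y=\phi$. The linearized Nambu--Goto equation is $\Box\phi+(K_{ab}K^{ab}+{}^{(5)}\!R_{yy})\phi=0$ \cite{Guv}. By (\ref{con}), in every vacuum bulk it reduces to
\begin{equation}\label{jac}
\Box\phi-R\phi=0 .
\end{equation}
For positive tension $\phi$ is a canonical scalar with unit sound speed, and its squared mass $R$ is positive whenever $w<1/3$. Nothing singular happens at $w=-1$.

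For $H>0$ define
\[
\nu=\frac{5+3w}{2},\qquad D_i=r\partial_i,\qquad u=H\phi,\qquad v=H(\partial_N\phi+\phi).
\]
Then $\partial_N\ln H=1-\nu$, $\partial_N\ln r=\nu-2$ and $R=6(3-\nu)H^2$. With $D^2=D_iD_i$, equation (\ref{jac}) becomes
\begin{equation}\label{lin}
\partial_Nu=v-\nu u,\qquad \partial_Nv=D^2u-2v-5(3-\nu)u .
\end{equation}
It follows that
\begin{equation}\label{en}
\partial_N\big(v^2+15u^2+|Du|^2\big)=-\mathcal Q_\nu(u,v)-4|Du|^2+2D_i(vD_iu),
\end{equation}
where
\[
\mathcal Q_\nu(u,v)=4v^2-10\nu uv+30\nu u^2 .
\]
This form is positive definite for $0<\nu<24/5$. So the spatial integral of the bracket in (\ref{en}) decreases whenever $-5/3<w\le1$, however quickly $w$ varies.

For the nonlinear problem let $U=(u,v,D_iu)$. We measure $U$ on Hubble patches:
\[
\|U\|^2=\sup_{\vec x_0}\;r^{-3}\sum_{|\alpha|\le3}\int_{|\vec x-\vec x_0|<r}|D^\alpha U|^2\,d^3x .
\]
No symmetry or spatial decay is assumed. Localization by the event horizon has been used before for accelerating spacetimes \cite{Ring} and for constant mean curvature branes in flat space \cite{Wong}.

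\medskip
\noindent\textbf{Theorem 4.} \emph{Take a regular history defined for all $N\ge N_0$, in the bulk of Theorem 3. Suppose that for large $N$ the parameter $w$ stays in a compact subinterval of $(-5/3,-1/3)$. There are constants $\epsilon_0,c,C>0$ with the following property.}

\emph{Every smooth initial displacement with bounded derivatives and $\|U(N_0)\|=\epsilon\le\epsilon_0$ evolves under the full Nambu--Goto equation for all $N\ge N_0$. It stays in the slab and satisfies}
\begin{equation}\label{dec}
\|U(N)\|\le C\epsilon\,e^{-c(N-N_0)} .
\end{equation}
\emph{The induced metric and its curvature tensor, in Hubble units, approach those of the given history at the same rate.}

\medskip
\noindent\emph{Proof.} The Nambu--Goto equation for a graph is a quasilinear wave equation. It has the solution $\phi=0$, and its linearization there is (\ref{lin}). Solving it for $\partial_N^2\phi$ gives
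\begin{eqnarray}
\partial_Nu&=&v-\nu u,\nonumber\\
\partial_Nv&=&(\delta^{ij}+\gamma^{ij})D_iD_ju+2\beta^iD_iv-2v-5(3-\nu)u+Z .\label{nl}
\end{eqnarray}
Here $\beta^i$, $\gamma^{ij}=\gamma^{ji}$ and $Z$ are functions of $(N,\vec x,U)$. At $U=0$ the first two vanish, and $Z$ vanishes to second order. For small $|U|$ all three are bounded together with their derivatives under $\partial_N$, $D_i$ and $\partial_U$. This follows from the uniform bounds in the charts (\ref{chart}).

The system for $U$ is symmetrizable hyperbolic. By the local theory in uniformly local Sobolev spaces \cite{Kato}, the solution continues while $\|U\|$ stays small. On any fixed finite interval of $N$, small data obey $\|U\|\le C\epsilon$. We may therefore assume that $\delta\le\nu\le2-\delta$ for all $N\ge N_0$, with $\delta>0$, and set $N_0=0$.

We work on an interval where $\|U\|$ is small. Sobolev embedding on the balls of radius $r$, together with (\ref{nl}), gives
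\begin{equation}\label{sob}
|U|+|DU|+|\partial_NU|\le C\|U\| .
\end{equation}

\emph{Highest derivatives.} For $|\alpha|=3$ let $\bar u=D^\alpha u$ and $\bar v=D^\alpha v$. These satisfy (\ref{nl}) with the same $\beta$ and $\gamma$, and with two changes. Differentiating the factor $r^3$ adds $-3(2-\nu)\bar u$ and $-3(2-\nu)\bar v$ to the two right sides. The source $Z$ is replaced by
\[
\bar Z=D^\alpha Z+2[D^\alpha,\beta^i]D_iv+[D^\alpha,\gamma^{ij}]D_iD_ju .
\]
Use the measure $r^{-3}d^3x$ on a ball of radius $\Lambda r$, where $\Lambda=2/\delta$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ bound the $L^2$ norm of $\bar Z$ by $C\|U\|^2$. Put
\begin{eqnarray*}
e&=&\sum_{|\alpha|=3}\big[\bar v^2+15\bar u^2+(\delta^{ij}+\gamma^{ij})D_i\bar uD_j\bar u\big],\\
J^i&=&\sum_{|\alpha|=3}\big[2\bar v(\delta^{ij}+\gamma^{ij})D_j\bar u+2\beta^i\bar v^2\big].
\end{eqnarray*}
The computation that gave (\ref{en}), with $\mathcal Q_\nu\ge0$, now gives
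\[
\partial_Ne\le-6(2-\nu)e+D_iJ^i+C\|U\|\,e+2\sum_{|\alpha|=3}|\bar v\bar Z| .
\]
The term $C\|U\|e$ comes from derivatives of $\beta$ and $\gamma$, estimated by (\ref{sob}).

Let $E=r^{-3}\int e\,d^3x$, taken over $|\vec x-\vec x_0|<\Lambda r$. The boundary of this ball moves inward at the rate $\Lambda(2-\nu)r\ge2r$. For small $U$ we have $|J|\le2e$, so the total boundary term is non-positive. The factor $r^{-3}$ contributes $3(2-\nu)E$. Hence
\[
\partial_NE\le-3\delta E+C\|U\|^3 .
\]
With $\mathcal E=\sup_{\vec x_0}E$, integration gives
\begin{equation}\label{top}
\mathcal E(N)\le C\epsilon^2e^{-3\delta N}+C\int_0^Ne^{-3\delta(N-N')}\|U\|^3dN' .
\end{equation}

\emph{Undifferentiated fields.} Let $W=(v^2+15u^2)^{1/2}$ and $P=\sup_{\vec x}W$. For $\delta\le\nu\le2-\delta$ there is $c_0>0$ with $\mathcal Q_\nu\ge2c_0W^2$. At fixed $\vec x$, equations (\ref{nl}) and (\ref{sob}) give
\[
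\partial_NW^2\le-2c_0W^2+2W\big(|D^2u|+C\|U\|^2\big).
\]
The quantity $\mathcal E$ controls four derivatives of $u$ and three of $v$. Interpolation on each ball therefore gives, for every $\theta>0$,
\[
|D^2u|\le\theta P+C_\theta\,\mathcal E^{1/2},\qquad \|U\|\le C\big(P+\mathcal E^{1/2}\big).
\]
It follows that
\begin{equation}\label{bot}
P(N)\le C\epsilon\,e^{-c_0N}+\int_0^Ne^{-c_0(N-N')}\big(\theta P+C_\theta\,\mathcal E^{1/2}+C\|U\|^2\big)dN' .
\end{equation}

\emph{Closing the estimates.} Fix $0<c<\min(c_0,3\delta/2)$ and $\theta=(c_0-c)/2$. Let $X_1$ and $X_2$ be the suprema of $e^{cN}P$ and $e^{cN}\mathcal E^{1/2}$ up to a given time, and let $X=X_1+X_2$. Then (\ref{top}) and (\ref{bot}) give
\[
X_2^2\le C(\epsilon^2+X^3),\qquad X_1\le\tfrac12X_1+C(\epsilon+X_2+X^2).
\]
Thus $X\le C_1(\epsilon+X^{3/2}+X^2)$. For small $\epsilon$, continuity in time yields $X\le2C_1\epsilon$. This proves global existence and (\ref{dec}), and $|H\phi|\le C\epsilon$ keeps the brane in the slab.

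The induced metric is a smooth function of $\phi$ and its first derivatives. By the Gauss equation, its curvature tensor is a smooth function of $\phi$ and its first two derivatives. The last claim follows from (\ref{sob}), (\ref{dec}) and the uniform bounds in the charts. $\square$

\medskip
Phantom crossing survives these perturbations. On the unperturbed brane, a null vector $n$ of unit comoving energy has $R_{ab}n^an^b=3(1+w)H^2$. By Theorem 4, on the perturbed brane this contraction still has the sign of $1+w$ at all times when $|1+w|>C\epsilon\,e^{-c(N-N_0)}$.

Three examples show the range of the results.

1) Take $T_{00}=0$, $\Sigma=0$ and $p\neq0$ in (\ref{hom}). A solution is
\[
a^4=1+\tfrac23|p|^2t^2,\qquad w=\frac13-\frac{4}{3(a^4-1)} .
\]
The brane bounces at $t=0$, crosses the phantom divide from below at $a^4=2$, and stops accelerating at $a^4=3$.

2) Let $H^2=\sum_ic_i\,a^{-3(1+w_i)}$, a finite sum with $c_i>0$. On a narrow strip around the real $N$ axis every term has argument in $[-\pi/3,\pi/3]$. So $|w|\le2\max|w_i|$ there, and the history is regular. This covers de Sitter space and flat $\Lambda$CDM with radiation, and both are attractors by Theorem 4. For $\Lambda$CDM, $a^8R=3H_0^2(\Omega_ma^5+4\Omega_\Lambda a^8)$. A homogeneous bulk therefore gives its entire past up to any chosen time, but not its entire future.

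3) Let $H=H_0\exp(\frac34\cos N)$, so that $w=-1+\frac12\sin N$. This history is regular and meets the hypothesis of Theorem 4. The brane accelerates forever and crosses the phantom divide infinitely often. So does every nearby brane, in the sense just described.

In conclusion, the geometry of an empty bulk can make a freely moving test brane accelerate and cross the phantom divide, but not if that geometry is isotropic. A homogeneous bulk suffices exactly when $a^8R$ is bounded above. Eternal acceleration needs inhomogeneity at or below the Hubble length, and for regular histories inhomogeneity at that length is enough. Under the hypothesis of Theorem 4 the bulk then fixes the history, since small errors in the initial position and velocity of the brane die out.

These results have limits. The bulk is constructed from the history, so they do not single out the observed expansion. The bulks are neighborhoods of the brane, and we do not claim that they are geodesically complete. Theorem 3 needs analytic data, and Theorem 4 concerns perturbations of the brane, not of the bulk.

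\end{document}
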